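\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,textwidth=14.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\x}{\bar x}
\newcommand{\y}{\bar y}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ce}{c_\epsilon}
\newcommand{\Opm}{\Omega_\epsilon^{\pm}}
\newcommand{\fxe}{\tfrac{x}{\epsilon}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\mac}{\mathrm{mac}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
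\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{Error estimates of optimal order for reaction--diffusion processes
through thin heterogeneous layers with high, moderate and low diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a semilinear reaction--diffusion equation in two bulk domains joined by a
periodic layer with thickness and period of order $\e$, capacity $\e^{-1}$ and
diffusivity $\e^\gamma$. For $\gamma=-1$, Gahn, J\"ager and Neuss-Radu approximated
the solution with an $H^1$-error of order $\e$. For reaction kinetics and initial
values of H\"older smoothness $s\ge1$, we construct two-scale approximations with an
error of order $\e^s$ in the energy norm, uniformly in $\gamma\in[-1,1]$, and we show
that this exponent is optimal. The diffusion coefficient in the layer is only assumed
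to be bounded, symmetric and coercive. For $\gamma=-1$ and $s=2$ we obtain a
macroscopic interface model with an $L^2$-error of order $\e^2$. We also determine the
sharp rate of convergence to the homogenized solution: it is $\e^{1-|\gamma|}$ for
$|\gamma|<1$ and $\e$ for $\gamma=\pm1$.
\end{abstract}

\section{Introduction}

Membranes, coatings and cell layers are thin compared with the regions they separate,
but their fine structure governs the exchange of mass between these regions. In
simulations such a layer is usually replaced by an interface with an effective
transmission law. One then has to know how large the resulting error is, and how far
correctors can reduce it.

We study these questions for a semilinear parabolic equation in two bulk domains
joined by a periodic layer. The layer has thickness $2\e$, period $\e$, capacity
$\e^{-1}$ and diffusivity of order $\e^\gamma$ with $\gamma\in[-1,1]$. The limit
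$\e\to0$ was identified in \cite{NJ} for $\gamma=1$ and in \cite{GNK} for $\gamma<1$.
On the limiting interface one finds a reaction--diffusion equation if $\gamma=-1$, an
ordinary differential equation if $|\gamma|<1$, and a parabolic cell problem at every
point if $\gamma=1$.

The closest earlier work is that of Gahn, J\"ager and Neuss-Radu \cite{GJN}. For
$\gamma=-1$, a Lipschitz continuous diffusion coefficient and a sufficiently regular
limit solution, they prove $H^1$-estimates of order $\e^{1/2}$ and $\e$. They name
three obstacles to a higher order: the oscillation of the kinetics, the low regularity
of the kinetics, and the collapse of the layer to a surface. Their method gives no
better rate in $L^2$, and the range $-1<\gamma\le1$ is left open. Expansions of higher
order for linear elliptic problems with thin periodic layers go back to Panasenko
\cite{Pan}; see also \cite{DSS}. Recent results on nonlinear problems concern
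advection-dominated transport in thin fractures \cite{MPR,MR}. We know of no
improvement of the estimates in \cite{GJN} for the present model.

We show that, among the three obstacles, only the regularity of the kinetics limits
the order. Kinetics of smoothness $s$ allow the order $\e^s$ for every $\gamma$
(Theorem \ref{T1}), and no better order (Theorem \ref{T3}). The correctors which
achieve this solve time-dependent cell problems. With stationary cell problems alone
we obtain the order $\e^2$ in $L^2$ for $\gamma=-1$ (Theorem \ref{T2}).

The main difficulty is that the contrast between layer and bulk ranges from $\e$ to
$\e^{-1}$. We use one cell problem which couples the layer to its boundary layers at
the actual contrast, and we translate the slow variable by $\e$ times its solution.
This translation preserves the $L^2$-norm and commutes with the nonlinearity. It turns
the diffusion operator into an effective two-scale operator plus a remainder of
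relative size $\e\nabla_{\x}$, uniformly in the contrast. The remainder is removed by
iteration.

Several ingredients are known from other settings. We treat all shifts of the
microstructure at once, as in the method of Zhikov and Pastukhova \cite{ZP}, and
\eqref{mult} is a contrast-independent version of their multiplier estimate for the
corrector gradient. Regularity in the slow variable was exploited in \cite{MS}.
Cooper, Kamotski and Smyshlyaev \cite{CKS} use band-limited two-scale functions and a
$y$-dependent translation for high-contrast problems. Composing a macroscopic function
with harmonic coordinates is familiar from numerical homogenization \cite{AB}. Our
$L^2$-estimates use the duality argument of Aubin and Nitsche.

Section \ref{S2} introduces the microscopic model and Section \ref{S3} states the
results. The macroscopic models and the correctors are defined in Sections \ref{S4}
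and \ref{S5}. Section \ref{S6} contains the proofs, except for one regularity result
which is proved in the appendix.

\subsection{Original contributions}

Compared with \cite{GJN}, the new results are:
\begin{enumerate}[label=-]
\item energy estimates of order $\e^s$ for every $s\ge1$, uniformly in
$\gamma\in[-1,1]$, for discontinuous coefficients and without hypotheses on the limit
solution;
\item a macroscopic model of second order for $\gamma=-1$;
\item the sharp rates of convergence to the limit problems of \cite{GNK,NJ};
\item lower bounds for every $s$, which in particular prove that the order $\e$ cannot
be improved for Lipschitz kinetics.
\end{enumerate}

\section{The microscopic model}\label{S2}

Let $n\ge2$ and $l_1,\dots,l_{n-1},H,\e^{-1}\in\mathbb N$ with $\e\le\frac12$. We write
$x=(\x,x_n)$ and $\partial_j=\partial_{x_j}$. As in \cite{GJN}, the lateral boundary
conditions are periodic, so we work with the tori $\Sigma=\prod_{j<n}\R/l_j\ZZ$ and
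$Y=(\R/\ZZ)^{n-1}$. The domain $\Omega_\e=\Sigma\times(-H-\e,H+\e)$ consists of the
layer $\Omega_\e^M=\{|x_n|<\e\}$, the bulk domains $\Opm=\{\pm x_n>\e\}$ and the
interfaces $S_\e^\pm=\{x_n=\pm\e\}$. For $\gamma\in[-1,1]$ we consider
\begin{equation}\label{micro}
\begin{aligned}
\partial_t\ce-\nabla\cdot(D^\pm\nabla\ce)&=f^\pm(t,\fxe,\ce)
 &&\text{in }(0,T)\times\Opm,\\
\tfrac1\e\partial_t\ce-\e^\gamma\nabla\cdot\big(D^M(\fxe)\nabla\ce\big)
 &=\tfrac1\e g^M(t,\fxe,\ce)&&\text{in }(0,T)\times\Omega_\e^M .
\end{aligned}
\end{equation}
The solution and its normal flux are continuous across $S_\e^\pm$, the flux vanishes
on $\partial\Omega_\e$, and $\ce(0)=\ce^0$. We put
\[
\kappa=\e^\gamma,\qquad h=\e^{(1-\gamma)/2}\in[\e,1],\qquad \mu=\e\kappa=\e^2/h^2\le1 .
\]
The reference column $Q=Y\times(-L,L)$, $L=1+H/\e$, consists of the cell
$Z=Y\times(-1,1)$, the parts $Q^\pm=\{\pm y_n>1\}$ and the interfaces
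$S^\pm=\{y_n=\pm1\}$. On $Q$ we define
\[
(\rho,A,F)=(\e^{-1},\kappa D^M,g^M)\ \text{ in }Z,\qquad
(\rho,A,F)=(1,D^\pm,f^\pm)\ \text{ in }Q^\pm .
\]
Let $\cW$ be the space of functions $\phi\in H^1(\Omega_\e)$ which are independent of
$x_n$ in the layer. These are the triples
$(\phi^+,\phi^M,\phi^-)\in H^1(\Omega_\e^+)\times H^1(\Sigma)\times H^1(\Omega_\e^-)$
with $\phi^\pm|_{S^\pm_\e}=\phi^M$. For $r>0$ and $k=\lceil r\rceil$ we write
$\cC^r=C^{k-1,r-k+1}$. Thus $\cC^1=C^{0,1}$ and $\cC^2=C^{1,1}$.

\medskip
\noindent\textbf{Assumptions on the data.}
We fix $s\ge1$ and $K>0$, and put $N=\lceil s\rceil$.
\begin{enumerate}[label=(A\arabic*)]
\item The matrices $D^\pm\in\R^{n\times n}$ and $D^M\in L^\infty(Z)^{n\times n}$ are
symmetric, with eigenvalues in $[K^{-1},K]$.
\item The kinetics are measurable in $(t,y)$, and $f^\pm$ is $\ZZ^n$-periodic in $y$.
For all $(t,y)$ we have $|F(t,y,0)|\le K$, and $F(t,y,\cdot)$ has Lipschitz constant at
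most $K$. If $s>1$, also $\|\partial_zF(t,y,\cdot)\|_{\cC^{s-1}(\R)}\le K$.
\item There is $c^0\in\cW$ whose three components have $H^1$-norm at most $K$, and
$\|\ce^0-c^0\|\le K\e^s$ in the norm defined below. If $s>1$, also
$\|c^0(\cdot,x_n)\|_{\cC^s(\Sigma)}\le K$ for almost all $x_n$.
\end{enumerate}
For $s=1$ these conditions follow from the basic assumptions of \cite{GJN}. They are in
force throughout. Constants $C$ depend only on $n,\Sigma,H,T,s,K$ and the fixed cut-off
functions below. In particular, they do not depend on $\e$ or $\gamma$.

\begin{remark}
The kinetics may be modified outside the range of $\ce$. Hence Michaelis--Menten
kinetics are admissible for every $s$ whenever the solution is nonnegative.
\end{remark}

\noindent\textbf{Weak formulation.} Set
\[
(u,\phi)=\int_{\Omega_\e}\rho(\fxe)u\phi\,dx,\qquad \|u\|^2=(u,u),\qquad
a_\e(u,\phi)=\int_{\Omega_\e}A(\fxe)\nabla u\cdot\nabla\phi\,dx .
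\]
Problem \eqref{micro} means that
$(\partial_t\ce,\phi)+a_\e(\ce,\phi)=(F(\ce),\phi)$ for all $\phi\in H^1(\Omega_\e)$.
We omit the arguments $t$ and $y$ (or $x/\e$) of the kinetics, and time derivatives
are taken in the dual of the form domain. For a form $a$ we write
\[
\|u\|_a^2=\|u\|^2+a(u,u),\quad
\tn{u}_a^2=\sup_{t\le T}\|u\|^2+\int_0^Ta(u,u)\,dt,\quad
\|u\|_\tau^2=\int_0^\tau\|u\|^2dt\quad(\tau\le T).
\]
All parabolic problems below are Lipschitz perturbations of linear problems given by
closed, symmetric, nonnegative forms, and they have unique weak solutions. We use two
standard estimates for such a form $a$ with associated self-adjoint operator $\Lambda$.
By Gronwall's inequality,
\begin{equation}\label{energy}
(\partial_te,e)+a(e,e)\le\big(C\|e\|+r(t)\big)\|e\|_a
\quad\Longrightarrow\quad
\tn{e}_a\le C\big(\|e(0)\|+\|r\|_{L^2(0,T)}\big).
\end{equation}
If $\partial_tu+\Lambda u=G$, then
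\begin{equation}\label{maxreg}
\sup_{t\le T}\|u\|_a+\|\partial_tu\|_T+\|\Lambda u\|_T\le C\big(\|u(0)\|_a+\|G\|_T\big).
\end{equation}
By \eqref{energy} and (A3), we may assume $\ce^0=c^0$ in all proofs. Note that
$\|c^0\|_{a_\e}\le C$, because $\mu\le1$.

\section{Main results}\label{S3}

Our approximations involve the solution $w=(w_1,\dots,w_{n-1})$ of the cell problem
\eqref{cell} and a smoothing operator $\Pi$ acting on $\x$ at scale $\e$. All
ingredients are defined in Sections \ref{S4} and \ref{S5}.

\subsection{Correctors of arbitrary order}

Let $V_0,\dots,V_{N-1}$ be the solution of the two-scale system \eqref{hier}, and set
\begin{equation}\label{app}
c_{\e,\app}(t,x)=\sum_{k=0}^{N-1}V_k\big(t,\x+\e w(\fxe),\fxe\big).
\end{equation}

\begin{theorem}\label{T1}
Let $\gamma\in[-1,1]$.
\begin{enumerate}[label=(\roman*)]
\item For every $s\ge1$ we have
\[
\tn{\ce-c_{\e,\app}}_{a_\e}\le C\e^s .
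\]
\item For $1\le s\le2$, let $c^\sharp_{\e,\app}$ be the approximation \eqref{app} built
with the averaged kinetics $F^\sharp$ in place of $F$, and let $X$ be the bulk
corrector, both defined at the end of Section \ref{S5}. Then
\[
\tn{\ce-c^\sharp_{\e,\app}-X(t,x,c^\sharp_{\e,\app})}_{a_\e}\le C\e^s .
\]
\end{enumerate}
\end{theorem}

For $\gamma=-1$ the norm $\tn{e}_{a_\e}$ controls
\[
\sum_\pm\|e\|_{L^2((0,T),H^1(\Opm))}+\e^{-1/2}\|e\|_{L^2((0,T),H^1(\Omega_\e^M))},
\]
which is the norm in which \cite{GJN} obtains the order $\e$. If $f^\pm$ does not
depend on $y_n$, the system \eqref{hier} has no rapidly oscillating coefficients.
Otherwise a one-dimensional oscillation remains in its reaction term. Part (ii)
removes this oscillation up to the order $\e^2$.

\subsection{A macroscopic approximation of second order}

Let $v$ be the solution of the macroscopic problem \eqref{macro}, and set
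\begin{equation}\label{mac}
c_{\e,\mac}(t,x)=(\Pi v)\big(t,\x+\e w(\fxe),x_n\big).
\end{equation}

\begin{theorem}\label{T2}
For $\gamma\in[-1,1]$ and $1\le s\le2$ we have
\[
\tn{\ce-c_{\e,\mac}}_{a_\e}\le C\e^{(1-\gamma)/2},\qquad
\|\ce-c_{\e,\mac}\|_T\le C\big(\e^s+\e^{1-\gamma}\big).
\]
In particular, for $\gamma=-1$ and $s=2$ the $L^2$-error is of order $\e^2$.
\end{theorem}

\begin{corollary}\label{Cor}
Let $s=1$ and let $c_0$ be the homogenized solution. Then
\[
\|\ce-c_0\|_T\le C
\begin{cases}\e^{1-|\gamma|}&\text{for }|\gamma|<1,\\ \e&\text{for }\gamma=\pm1.\end{cases}
\]
For $\gamma=1$, the two-scale function $c_0$ is evaluated as $(\Pi c_0)(t,\x,x/\e)$.
For each $\gamma$ the rate is attained by smooth data independent of $\e$.
\end{corollary}

\subsection{Optimality}

Let $D^\pm=D^M=I$ and $\ce^0=\sin2\pi x_1$. Given $F$, let $\ce'$ be the solution for
the shifted kinetics $F'(t,y,z)=F(t,y+\frac12e_1,z)$. We compare the total masses of
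$\ce$ and $\ce'$ by means of
\[
d_\e(F)=\big\|(\ce-\ce',1)\big\|_{L^2(0,T)} .
\]

\begin{theorem}\label{T3}
Let $s\ge1$.
\begin{enumerate}[label=(\roman*)]
\item There is $c>0$ such that, for all $\gamma\in[-1,1]$ and all small $\e$, some $F$
satisfies (A2), with $K$ independent of $\e$ and $\gamma$, and $d_\e(F)\ge c\,\e^s$.
\item Let $\gamma=-1$ and $0<\omega(\e)\to0$. There are kinetics independent of $\e$
which satisfy (A2) and $\limsup_{\e\to0}d_\e(F)/(\omega(\e)\e^s)=\infty$.
\end{enumerate}
\end{theorem}

If a method assigns the same mass to $F$ and $F'$, then its $L^2$-error is at least
$d_\e(F)/C$ for one of the two. The approximations \eqref{app}, with any number of
terms, are of this kind. So is the solution of any effective model which does not see
the position of the periodic pattern. In this sense the order $\e^s$ is optimal.

\section{The macroscopic models}\label{S4}

For a function $\phi$ on $Q$ we write $\av\phi=\int_Y\phi\,d\y$ and
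$\phi^M=\frac12\int_Z\phi\,dy$. For $j<n$ let $w_j\in H^1(Q)$ with $w_j^M=0$ be the
solution of
\begin{equation}\label{cell}
\int_QAp_j\cdot\nabla\phi\,dy=0\quad\text{for all }\phi\in H^1(Q),
\qquad p_j:=\nabla w_j+1_Ze_j .
\end{equation}
Define $(D^*_\e)_{jk}=\frac1{2\kappa}\int_QAp_j\cdot p_k\,dy$. For $\xi\in\R^{n-1}$ we
then have
\begin{equation}\label{min}
2D_\e^*\xi\cdot\xi=\min_{\phi\in H^1(Q)}\Big\{\int_ZD^M(\xi+\nabla\phi)\cdot(\xi+\nabla\phi)
+\frac1\kappa\int_{Q\setminus Z}A\nabla\phi\cdot\nabla\phi\Big\}.
\end{equation}
Without the last integral, \eqref{min} defines the positive definite matrix $D^{M,*}$
of \cite{GJN}.

\begin{lemma}\label{Lcell}
In $Q^\pm$ the mean $\av{w}$ equals a constant vector $m^\pm$, and hence $\av{p_j}=0$
there. Moreover, $D^{M,*}\le D_\e^*\le CI$, $|D_\e^*-D^{M,*}|\le C/\kappa$, and
\begin{gather}
\|w_j\|_{L^\infty(Q)}+\int_Q(1+|y_n|)|p_j|^2\,dy\le C,\label{wbound}\\
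\int_QAp_j\cdot p_j\,\phi^2\,dy\le C\int_QA\nabla\phi\cdot\nabla\phi\,dy
\qquad\text{for }\phi\in H^1(Q)\text{ with }\phi^M=0.\label{mult}
\end{gather}
\end{lemma}

\begin{proof}
Test functions which depend only on $y_n$ and vanish in $Z$ give
$\partial_{y_n}\av{w_j}=0$ in $Q^\pm$. The bounds for $D^*_\e$ follow from \eqref{min}
by dropping the last integral, by taking $\phi=0$, and by taking an extension of the
minimizer for $D^{M,*}$ supported in $|y_n|\le2$.

Testing with $w_j$ gives $\|w_j\|_{H^1(Z)}\le C$. Put $E_k=Z\cap\{w_j>k\}$. Testing
with $(w_j-k)_+$ gives
\[
\kappa\int_Z|\nabla(w_j-k)_+|^2+\int_{Q\setminus Z}|\nabla(w_j-k)_+|^2\le C\kappa|E_k| .
\]
For $k\ge C$ we have $|E_k|\le|Z|/2$. The Sobolev--Poincar\'e inequality in $Z$ then
yields $|E_{k'}|\le C(k'-k)^{-q}|E_k|^{q/2}$ for $k'>k$, with some $q>2$. By
Stampacchia's iteration \cite[Ch.~II, Lemma B.1]{KS}, $|E_k|=0$ for some $k\le C$. The
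displayed inequality now shows that $w_j\le k$ in all of $Q$. The lower bound is
obtained in the same way.

In $Q^\pm$ the function $w_j$ minimizes the energy for its trace on $S^\pm$, so
$\int_{Q^\pm}|\nabla w_j|^2\le C$. We test with $(w_j-m_j^\pm)(\pm y_n-1)_+$ and use
Poincar\'e's inequality on $Y$ to get
\[
\int_{Q^\pm}(|y_n|-1)|\nabla w_j|^2\le C\int_{Q^\pm}|w_j-m^\pm_j||\nabla w_j|\le C .
\]
This proves \eqref{wbound}. For smooth $\phi$, the test function $w_j\phi^2$ gives
\[
\int_QAp_j\cdot p_j\,\phi^2=\int_ZAp_j\cdot e_j\,\phi^2-2\int_Qw_j\phi\,Ap_j\cdot\nabla\phi .
\]
By Young's inequality the left side is at most
$C\kappa\int_Z\phi^2+C\int_QA\nabla\phi\cdot\nabla\phi$. Poincar\'e's inequality in
$Z$ and a density argument give \eqref{mult}.
\end{proof}

\noindent\textbf{The model of second order.}
Let $\bar F=(\bar f^+,\bar g^M,\bar f^-)$ consist of the means of $f^\pm$ over
$(0,1)^n$ and of $g^M$ over $Z$. Define
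\begin{gather*}
\sigma^\pm(t,z)=\int_{(0,1)^n}\big(y_n-\tfrac12\big)f^\pm(t,y,z)\,dy,\\
a_*(v,\phi)=\sum_\pm\int_{\Opm}D^\pm\nabla v\cdot\nabla\phi\,dx
+2\mu\int_\Sigma D_\e^*\nabla_{\x}v^M\cdot\nabla_{\x}\phi^M\,d\x .
\end{gather*}
With $\nu$ the outer normal of $\Opm$, the function $v\in L^2((0,T),\cW)$ is the
solution of
\begin{equation}\label{macro}
\begin{gathered}
(\partial_tv,\phi)+a_*(v,\phi)=(\bar F(v),\phi)
+\e\sum_\pm\int_{\partial\Opm}\nu_n\,\sigma^\pm(v)\,\phi\qquad\text{for all }\phi\in\cW,\\
v^\pm(0,x)=c^{0,\pm}(\x-\e m^\pm,x_n),\qquad v^M(0)=c^{0,M}.
\end{gathered}
\end{equation}
For $\gamma=-1$ this problem has the same structure as the macroscopic model in
\cite{GJN}. It differs in the matrix $D^*_\e$, the surface reactions $\e\sigma^\pm$, and
a tangential shift of the initial values.

Let $v_0$ solve \eqref{macro} with $\sigma^\pm$ and $m^\pm$ replaced by zero. From now
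on, $\Lambda$ denotes the operator of $a_*$, and $\|u\|_\Lambda=\|u\|+\|\Lambda u\|$.

\begin{lemma}\label{Lmacro}
For $u\in\{v,v_0\}$ we have $\tn{u}_{a_*}+\tn{\nabla_{\x}u}_{a_*}\le C$. Moreover,
$\|\Lambda v_0\|_T\le C$ and $\tn{v-v_0}_{a_*}\le C\e$.
\end{lemma}

\begin{proof}
Since $\|e\|^2_{L^2(\partial\Opm)}\le C\|e\|\,\|e\|_{a_*}$, the surface terms are covered
by \eqref{energy}. Both equations are invariant under translations in $\x$. We apply
\eqref{energy} to $u$, to its tangential difference quotients and to $v-v_0$, and we
apply \eqref{maxreg} to $v_0$.
\end{proof}

\noindent\textbf{The homogenized problems} \cite{GNK,NJ}.
The solution $c_0$ has the initial value $c^0$. For $\gamma=-1$ it solves the problem
for $v_0$ with $D^{M,*}$ in place of $D_\e^*$. For $|\gamma|<1$ the integral over
$\Sigma$ in $a_*$ is omitted, together with the requirement $\phi^M\in H^1(\Sigma)$. For
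$\gamma=1$ the layer component belongs to $L^2(\Sigma,H^1(Z))$ and equals the trace of
$c_0^\pm$ on $\Sigma\times S^\pm$. In this case the kinetics are
$(\bar f^+,g^M,\bar f^-)$, the scalar product in the layer is that of
$L^2(\Sigma\times Z)$, and the integral over $\Sigma$ in $a_*$ is replaced by
$\int_{\Sigma\times Z}D^M\nabla_yc_0\cdot\nabla_y\phi$.

\section{Corrector terms}\label{S5}

\noindent\textbf{Two-scale functions.}
Let $\cH=L^2(\Sigma\times Q)$ with $(V,\Phi)=\e\int_{\Sigma\times Q}\rho V\Phi$. We
identify a function $\phi$ on $\Omega_\e$ with $\phi(\x,\e y_n)\in\cH$; the two scalar
products then agree. Put $V^\bl=V-\av V$ in $Q^\pm$ and $V^\bl=0$ in $Z$. The
orthogonal projection $P$ onto the closure of $\cW$ is given by $PV=\av V$ in $Q^\pm$
and $PV=V^M$ in $Z$. For vector fields let
$[G,G']=\e\int_{\Sigma\times Q}AG\cdot G'$ and $[G]=[G,G]^{1/2}$. With
$\nabla^\e=\nabla_{\x}+\e^{-1}\nabla_y$ we set
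\[
\mathbf a(U,\Phi)=[\nabla^\e U,\nabla^\e\Phi],\qquad (\cT V)(\x,y)=V(\x+\e w(y),y).
\]
The translation $\cT$ preserves $(\cdot,\cdot)$ and $[\cdot,\cdot]$, and
$F(\cT V)=\cT F(V)$. The chain rule gives
$\nabla^\e\cT V=\cT(\nabla_0V+\nabla_1V)$, where
\begin{align*}
\nabla_0V&=\e^{-1}\nabla_yV+1_{Q\setminus Z}\nabla_{\x}\av V+\sum_{j<n}p_j\,\partial_jV^M,\\
\nabla_1V&=\nabla_{\x}V^\bl+\sum_{j<n}p_j\,\partial_j(V-V^M).
\end{align*}
We define
\[
\tilde a(V,\Phi)=\mathbf a(\cT V,\cT\Phi),\qquad a_0(V,\Phi)=[\nabla_0V,\nabla_0\Phi],
\qquad b=\tilde a-a_0,\qquad |V|_0=[\nabla_0V].
\]

\begin{lemma}\label{Lsplit}
We have
\begin{equation}\label{a0}
\begin{aligned}
a_0(V,\Phi)={}&\sum_\pm\int_{\Opm}D^\pm\nabla\av V\cdot\nabla\av\Phi
+2\mu\int_\Sigma D^*_\e\nabla_{\x}V^M\cdot\nabla_{\x}\Phi^M\\
&+\frac1{h^2}\int_{\Sigma\times Z}D^M\nabla_yV\cdot\nabla_y\Phi
+\frac1\e\sum_\pm\int_{\Sigma\times Q^\pm}D^\pm\nabla_yV^\bl\cdot\nabla_y\Phi^\bl .
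\end{aligned}
\end{equation}
In particular, $a_0=a_*$ on $\cW$. Moreover,
\begin{equation}\label{poinc}
\|V^\bl\|\le C\e|V|_0,\qquad \|V-PV\|\le Ch|V|_0,\qquad
[\nabla_1V]\le C_1\e|\nabla_{\x}V|_0 ,
\end{equation}
where $C_1$ is again independent of $\e$ and $\gamma$.
\end{lemma}

\begin{proof}
With respect to $[\cdot,\cdot]$, the field $p_j\partial_j\Phi^M$ is orthogonal to
$\nabla_yV$ by \eqref{cell}. It is orthogonal to $1_{Q\setminus Z}\nabla_{\x}\av V$
because $D^\pm$ is constant and $\av{p_j}=0$ in $Q^\pm$. In $Q^\pm$ the first two terms
of $\nabla_0V$ add up to $\nabla\av V+\e^{-1}\nabla_yV^\bl$, and
$\av{\nabla_yV^\bl}=0$. This proves \eqref{a0}, from which
$[\nabla_yV]\le C\e|V|_0$ follows. The first two estimates in \eqref{poinc} are
Poincar\'e's inequalities on $Y$ and $Z$. The third follows from the first and from
\eqref{mult} with $\phi=\partial_j(V-V^M)$.
\end{proof}

Put $\theta=\min\{1,1/(2C_1)\}$. We call $V$ \emph{band-limited} if its Fourier series
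in $\x$ has the form $V=\sum_{|\xi|\le\theta/\e}e^{i\xi\cdot\x}V_\xi(y)$. Let $\cB$ be
the space of band-limited functions with $V_\xi\in H^1(Q)$. The operators $\cT^{\pm1}$
multiply $V_\xi$ by $e^{\pm i\e\xi\cdot w}$, so they map $\cB$ into itself by
\eqref{mult}. All our forms are diagonal in $\xi$. Applying \eqref{poinc} to each mode,
we obtain for $V,\Phi\in\cB$ the key estimates
\begin{equation}\label{key}
\tfrac12|V|_0\le\tilde a(V,V)^{1/2}\le\tfrac32|V|_0,\qquad
|b(V,\Phi)|\le C\e\,|\nabla_{\x}V|_0\,|\Phi|_0 .
\end{equation}
Fix an even function $\vartheta\in C_0^\infty(\{|\xi|<\theta\})$ with
$0\le\vartheta\le1$ and $\vartheta=1$ near $0$. Let $\Pi$ be the Fourier multiplier
$\vartheta(\e\xi)$ in $\x$. It is the convolution at scale $\e$ with a Schwartz kernel
whose moments of positive order vanish. Parseval's identity and Taylor's formula give,
for functions $G$ on $\Sigma$ and $k=1,2$,
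\begin{equation}\label{Pi}
\|G-\Pi G\|_{L^2}\le C\e^k\|\nabla^kG\|_{L^2},\qquad
\|G-\Pi G\|_{L^\infty}+\e^N\|\nabla^N\Pi G\|_{L^\infty}\le C\e^s\|G\|_{\cC^s}.
\end{equation}

\noindent\textbf{Correctors of arbitrary order.}
The functions $V_k\in L^2((0,T),\cB)$ and their sum $V_\app=V_0+\dots+V_{N-1}$ are
defined by
\begin{equation}\label{hier}
\begin{aligned}
(\partial_tV_0,\Phi)+a_0(V_0,\Phi)&=(\Pi F(V_\app),\Phi),& V_0(0)&=\Pi\cT^{-1}c^0,\\
(\partial_tV_k,\Phi)+a_0(V_k,\Phi)&=-b(V_{k-1},\Phi),& V_k(0)&=0\quad(1\le k<N),
\end{aligned}
\end{equation}
for all $\Phi\in\cB$. Unique solvability is shown in Section \ref{S61}. All equations
contain the same linear operator. By \eqref{a0}, its strong form with a source $G$ is
\begin{align*}
\partial_t\av V-\nabla\cdot(D^\pm\nabla\av V)&=\av G&&\text{in }\Opm,\\
\partial_tV^\bl-\e^{-2}\nabla_y\cdot(D^\pm\nabla_yV^\bl)&=G^\bl&&\text{in }\Sigma\times Q^\pm,\\
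\partial_tV-h^{-2}\nabla_y\cdot(D^M\nabla_yV)-\mu\nabla_{\x}\cdot(D_\e^*\nabla_{\x}V^M)
&=G&&\text{in }\Sigma\times Z,\\
h^{-2}D^M\nabla_yV\cdot e_n-D^\pm\big(\nabla\av V+\e^{-1}\nabla_yV^\bl\big)\cdot e_n
&=0&&\text{on }\Sigma\times S^\pm,
\end{align*}
with $V$ continuous across $S^\pm$ and zero flux at $y_n=\pm L$. Derivatives in $\x$
act only on the macroscopic quantities $\av V$ and $V^M$. In the cell and boundary
layer parts, $\x$ is a parameter.

\medskip
\noindent\textbf{Corrector for the bulk kinetics.}
For $s=1$ we put $X=0$ and $F^\sharp=(\bar f^+,g^M,\bar f^-)$. For $1<s\le2$ let
$\chi^\pm(t,y,z)$ be the $\ZZ^n$-periodic solution of
\[
\partial_t\chi^\pm-\e^{-2}\nabla_y\cdot(D^\pm\nabla_y\chi^\pm)=f^\pm-\bar f^\pm,
\qquad\chi^\pm|_{t=0}=0,
\]
with $z$ as a parameter. On periodic functions of mean zero, the heat semigroup at time
$\tau$ maps $L^\infty$ to $W^{1,\infty}$ with norm at most $C\tau^{-1/2}e^{-\tau/C}$.
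Hence
\begin{equation}\label{chi}
\sup_{t,y}\big(|\chi^\pm|+|\nabla_y\chi^\pm|\big)\le C\e^2\sup_{t,y}|f^\pm| .
\end{equation}
By linearity, the same holds for derivatives and differences in $z$. Let $\zeta(y_n)$
be a smooth cut-off, with derivatives bounded independently of $\e$, which vanishes
near $[-1,1]$ and near $\pm L$ and equals $1$ for $2\le|y_n|\le L-1$. In the layer we
put $X=0$ and $F^\sharp=g^M$. In the bulk we put
$X(t,x,z)=(\zeta\chi^\pm)(t,x/\e,z)$ and
\begin{align*}
F^\sharp&=f^\pm-\big(\partial_t-\e^{-2}\nabla_y\cdot D^\pm\nabla_y\big)(\zeta\chi^\pm)\\
&=\zeta\bar f^\pm+(1-\zeta)f^\pm
+\e^{-2}\big(2\zeta'e_n\cdot D^\pm\nabla_y\chi^\pm+D^\pm_{nn}\zeta''\chi^\pm\big).
\end{align*}
Thus $F^\sharp=\bar f^\pm$ except in the first and the last cell of $Q^\pm$. By
\eqref{chi}, $F^\sharp$ satisfies the bounds in (A2), with $C$ in place of $K$.

\section{Error estimates}\label{S6}

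We first represent $\ce$, up to an error of order $\e^s$, by a two-scale function which
is regular in $\x$. Let $U$ be the solution of
\begin{equation}\label{lift}
(\partial_tU,\Phi)+\mathbf a(U,\Phi)=(F(U),\Phi),\qquad U(0)=c^0,
\end{equation}
for all $\Phi\in\cH$ with $\nabla^\e\Phi\in L^2$. The following result is proved in the
appendix.

\begin{proposition}\label{Preg}
We have
\[
\tn{U}_{\mathbf a}+\tn{\nabla_{\x}U}_{\mathbf a}+\|\av U\|_{L^2((0,T),H^2(\Opm))}\le C.
\]
If $s>1$, then $U(t,\cdot,y)$ and $F(U)(t,\cdot,y)$ are bounded by $C$ in
$\cC^s(\Sigma)$ for almost all $(t,y)$.
\end{proposition}

From now on, $V=\cT^{-1}U$. The operator $\Pi$ commutes with $\cT$ and with all forms.
Therefore $\Pi V\in L^2((0,T),\cB)$ satisfies
\begin{equation}\label{eqV}
(\partial_t\Pi V,\Phi)+\tilde a(\Pi V,\Phi)=(\Pi F(V),\Phi)\qquad\text{for all }\Phi\in\cB .
\end{equation}
By (A3), Proposition \ref{Preg} and \eqref{Pi}, we have for almost all $t$
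\begin{equation}\label{smooth}
\|G-\Pi G\|+\e^N\|\nabla_{\x}^N\Pi G\|\le C\e^s
\qquad\text{for }G\in\{V(0),\,V(t),\,F(V)(t)\}.
\end{equation}
For $\Phi$ continuous in $\x$, put $(\cD\Phi)(x)=\Phi(\x,x/\e)$ and $\cR=\cD\cT$. Then
$c_{\e,\app}=\cR V_\app$ and $c_{\e,\mac}=\cR\Pi v$.

\begin{lemma}\label{Lrec}
For $\Phi\in\cB$ we have $\|\cD\Phi\|=\|\cR\Phi\|=\|\Phi\|$ and
$a_\e(\cR\Phi,\cR\Phi)=\tilde a(\Phi,\Phi)$. Moreover,
\[
\tn{\ce-\cR\Pi V}_{a_\e}\le C\e^s .
\]
\end{lemma}

\begin{proof}
The translations of $\Sigma$ by $\e\ZZ^{n-1}$ form a finite abelian group which
preserves $(\cdot,\cdot)$ and $a_\e$. Its joint eigenspaces consist of the functions
$e^{i\xi\cdot\x}\phi(x/\e)$, with $\xi$ taken modulo $2\pi\e^{-1}\ZZ^{n-1}$. They are
mutually orthogonal for both forms. Distinct frequencies with $|\xi|\le1/\e$ belong to
distinct eigenspaces. A change of variables in each eigenspace shows that $\cD$
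preserves the scalar product and carries $\mathbf a$ to $a_\e$. This gives the
identities.

It also shows that $\cR\Pi V=\cD\Pi U$ solves the linear microscopic problem with
source $\cD\Pi F(U)$ and initial value $\Pi c^0$. Indeed, for test functions in
$\cD\cB$ this follows from \eqref{lift}, and for test functions in the other
eigenspaces all terms vanish. We have $\|c^0-\Pi c^0\|\le C\e^s$. By \eqref{energy}, it
remains to prove
\[
\|\cD R\|\le C\e^s\qquad\text{for }R=\Pi F(U)-F(\Pi U).
\]
Note that $|R|\le|\Pi F(U)-F(U)|+K|U-\Pi U|$. If $s>1$, then \eqref{Pi} gives
$|R|\le C\e^s$ for all $\x$ and almost all $(t,y)$, which proves the claim. If $s=1$,
then \eqref{Pi} gives $\|R\|\le C\e$. We divide $\Sigma$ into cubes $q$ of side $\e$.
For fixed $y$,
\[
|q|\sup_q|R|^2\le2\int_q|R|^2d\x
+C\e^2|q|\sup_q\big(|\nabla_{\x}\Pi F(U)|^2+|\nabla_{\x}\Pi U|^2\big).
\]
For band-limited $G$, the Sobolev embedding on each cube gives
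\[
\sum_q|q|\sup_q|G|^2\le C\sum_{k=0}^n\e^{2k}\|\nabla^kG\|^2_{L^2(\Sigma)}
\le C\|G\|^2_{L^2(\Sigma)}.
\]
We sum over $q$ and integrate with respect to $\e\rho\,dy$. The result is
$\|\cD R\|\le C\|R\|+C\e\|\nabla_{\x}U\|\le C\e$.
\end{proof}

The next lemma averages the bulk kinetics. The time $t$ is a parameter in it.

\begin{lemma}\label{Lav}
Let $f$ be $f^\pm$ or $\av{f^\pm}$. For $u,\phi\in H^1(\Opm)$ we have
\begin{equation}\label{av1}
\Big|\int_{\Opm}\big(f(\fxe,u)-\bar f^\pm(u)\big)\phi\Big|
\le C\e(1+\|u\|_{H^1})\|\phi\|_{H^1}.
\end{equation}
If $1<s\le2$, $u,\phi\in H^2(\Opm)$ and $|u|\le C$, then
\begin{multline}\label{av2}
\Big|\int_{\Opm}\big(\av{f^\pm}(\tfrac{x_n}\e,u)-\bar f^\pm(u)\big)\phi
-\e\int_{\partial\Opm}\nu_n\sigma^\pm(u)\phi\Big|\\
\le C(1+\|u\|_{H^2})\big(\e^s\|\phi\|_{L^2}+\e^2\|\phi\|_{H^2}\big).
\end{multline}
\end{lemma}

\begin{proof}
The integral in \eqref{av1} vanishes if $u$ and $\phi$ are replaced by their means on
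each periodicity cube. Hence \eqref{av1} follows from Poincar\'e's inequality.

For \eqref{av2} we mollify $f^\pm$ in $z$ at scale $\e$ with an even kernel. This
changes $f^\pm$ by at most $C\e^s$, so we may assume $|\partial_z^2f^\pm|\le C\e^{s-2}$.
Let $k(\eta,z)$ be the solution of $\partial_\eta^2k=\av{f^\pm}-\bar f^\pm$ which is
$1$-periodic in $\eta$ and vanishes at $\eta=0$. Then
$\partial_\eta k(0,z)=\sigma^\pm(z)$. Put $\Psi(\eta,x)=k(\eta,u(x))\phi(x)$. At
$\eta=x_n/\e$ we have
\[
\partial_\eta^2\Psi=\frac{d}{dx_n}\big(\e\,\partial_\eta\Psi-\e^2\partial_n\Psi\big)
+\e^2\partial_n^2\Psi .
\]
On $\partial\Opm$ the number $\eta$ is an integer, so that $\partial_n\Psi=0$ and
$\partial_\eta\Psi=\sigma^\pm(u)\phi$ there. Further,
\[
\e^2|\partial_n^2\Psi|\le C\e^s|\partial_nu|^2|\phi|
+C\e^2\big(|\partial_n^2u||\phi|+|\partial_nu||\partial_n\phi|+|\partial_n^2\phi|\big).
\]
We integrate and use the Gagliardo--Nirenberg inequality
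$\|\partial_nu\|_{L^4}^2\le C\|u\|_{L^\infty}\|u\|_{H^2}$.
\end{proof}

\subsection{Error estimates of arbitrary order}\label{S61}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $W^0$ and $G(t)$ be band-limited. Denote by $\cS(W^0,G)$ the solution of the linear
problem for $\tilde a$ on $\cB$ with initial value $W^0$ and source $G$. Let $W_k$ solve
\eqref{hier} with $W^0$ and $G$ in place of $\Pi\cT^{-1}c^0$ and $\Pi F(V_\app)$, and
put $\cS_N(W^0,G)=\sum_{k<N}W_k$. These linear problems commute with $\nabla_{\x}$.
Hence \eqref{key}, \eqref{energy} and induction on $k$ give
\begin{equation}\label{Wk}
\tn{\nabla_{\x}^jW_k}_{a_0}\le
C\e^k\big(\|\nabla_{\x}^{j+k}W^0\|+\|\nabla_{\x}^{j+k}G\|_T\big)\qquad(j+k\le N).
\end{equation}
Since $\e|\xi|\le1$ and $T$ may be replaced by any $t\le T$, it follows that
\begin{equation}\label{stab}
\|\cS_N(0,G)(t)\|\le C\|G\|_t,\qquad \tn{\cS_N(0,G)}_{a_0}\le C\|G\|_T .
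\end{equation}
So a power of the map $W\mapsto\cS_N(\Pi V(0),\Pi F(W))$ is a contraction on
$C([0,T],\cH)$, and \eqref{hier} has a unique solution.

Adding the equations for the $W_k$, we find that $W=\cS_N(W^0,G)$ satisfies
\[
(\partial_tW,\Phi)+\tilde a(W,\Phi)=(G,\Phi)+b(W_{N-1},\Phi).
\]
By \eqref{key}, \eqref{energy} and \eqref{Wk},
\[
\tn{(\cS-\cS_N)(W^0,G)}_{a_0}\le C\e^N\big(\|\nabla_{\x}^NW^0\|+\|\nabla_{\x}^NG\|_T\big).
\]
Now \eqref{eqV} gives
\[
\Pi V-V_\app=(\cS-\cS_N)\big(\Pi V(0),\Pi F(V)\big)+\cS_N\big(0,\Pi(F(V)-F(V_\app))\big).
\]
By \eqref{smooth}, the first term is at most $C\e^s$ in the norm $\tn{\cdot}_{a_0}$,
and $\|F(V)-F(V_\app)\|\le K\|\Pi V-V_\app\|+C\e^s$. Then \eqref{stab} and Gronwall's
inequality yield $\tn{\Pi V-V_\app}_{a_0}\le C\e^s$. We conclude with Lemma \ref{Lrec}
and \eqref{key}.
\end{proof}

This proof uses only the bounds in (A2), and not the periodicity in $y_n$. It therefore
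applies to $F^\sharp$ as well.

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $c$ be the microscopic solution for $F^\sharp$ with $c(0)=c^0$. We claim that
\begin{equation}\label{normal}
\tn{\ce-c-X(t,x,c)}_{a_\e}\le C\e^s .
\end{equation}
This implies the theorem. Indeed, $\tn{c-c^\sharp_{\e,\app}}_{a_\e}\le C\e^s$ by part
(i). Writing $X_z=\partial_zX$, we have $|X_z|\le C\e^2$ and $|\nabla_xX_z|\le C\e$ by
\eqref{chi}. So replacing $c$ by $c^\sharp_{\e,\app}$ in $X$ costs at most $C\e^2$.

For $s=1$ the claim follows from \eqref{av1} and \eqref{energy}. Let $1<s\le2$. Then
$|c|\le C$ by the maximum principle, and $\sup_t\|c\|_{a_\e}+\|\partial_tc\|_T\le C$ by
\eqref{maxreg}. The definition of $F^\sharp$ shows that $\hat c=c+X(t,x,c)$ satisfies
\begin{multline}\label{chat}
(\partial_t\hat c,\phi)+a_\e(\hat c,\phi)-(F(c),\phi)\\
=\sum_\pm\int_{\Opm}\big(X_z\partial_tc\,\phi+X_zD^\pm\nabla c\cdot\nabla\phi
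-\phi\,D^\pm\nabla_xX_z\cdot\nabla c\big).
\end{multline}
To justify this, subtract the equation for $c$. What remains is an identity which, for
fixed $c$, is linear in $f^\pm$. It follows from the chain rule for smooth $f^\pm$, and
in general by mollification and dominated convergence.

We have $|F(c)-F(\hat c)|\le C\e^2$, and the first two terms on the right of
\eqref{chat} carry a factor $\e^2$. For the third term, let $\Theta$ be the
mollification of $X_z$ in $z$ at scale $\e$. By \eqref{chi},
\[
|\Theta|\le C\e^2,\qquad |\partial_z\Theta|+|\nabla_x(X_z-\Theta)|\le C\e^s .
\]
We may therefore replace $X_z$ by $\Theta$. For bounded $\phi\in H^1(\Omega_\e)$ and
$z=c(t,x)$ we have
\[
\phi\nabla_x\Theta=\nabla(\Theta\phi)-\Theta\nabla\phi-\phi\,\partial_z\Theta\,\nabla c .
\]
The equation for $c$, tested with $\Theta\phi$ and with $c|\phi|$, gives
\[
|a_\e(c,\Theta\phi)|\le C\e^2(1+\|\partial_tc\|)\|\phi\|,\qquad
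\int_{\Opm}|\nabla c|^2|\phi|\le C(1+\|\partial_tc\|)\|\phi\|_{a_\e}.
\]
Hence the right side of \eqref{chat} is at most
$C\e^s(1+\|\partial_tc\|)\|\phi\|_{a_\e}$ in absolute value. By density this holds for
all $\phi$. Since $\hat c(0)=c^0$, \eqref{energy} gives \eqref{normal}.
\end{proof}

\subsection{Error estimates for the macroscopic approximation}

For band-limited $u\in D(\Lambda)$ and $\Phi\in\cB$ we consider the residual
\[
r(u,\Phi)=\tilde a(u,\Phi)-(\Lambda u,\Phi).
\]

\begin{lemma}\label{Lres}
For band-limited $u,\phi\in D(\Lambda)$ and $\Phi\in\cB$ we have
\[
\e\|u\|_{H^2(\Opm)}\le Ch\|u\|_\Lambda,\qquad
|r(u,\Phi)|\le Ch\|u\|_\Lambda|\Phi|_0,\qquad
|r(u,\phi)|\le Ch^2\|u\|_\Lambda\|\phi\|_\Lambda .
\]
\end{lemma}

\begin{proof}
For the first two estimates it suffices to treat one Fourier mode $\xi$. The definition
of $a_*$ gives $\mu|\xi|^2\|u\|^2\le C|u|_0^2$. The trace inequality in $\Opm$ gives
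$|\xi|\,\|u\|^2\le C|u|_0^2$, since nonzero frequencies are bounded away from $0$.
Together with $|u|_0^2\le\|\Lambda u\|\,\|u\|$ we obtain
\begin{equation}\label{mode}
\e|\xi|\,|u|_0\le Ch\|\Lambda u\|,\qquad |\xi|^{1/2}|u|_0\le C\|\Lambda u\| .
\end{equation}
The first of these bounds and the equation $-\nabla\cdot(D^\pm\nabla u)=\Lambda u$ in
$\Opm$ give the $H^2$-estimate.

Let $J^\pm=D^\pm\nabla u\cdot\nu$ on $S_\e^\pm$. Green's formula in $\Opm$ with the
function $e^{-i\xi\cdot\x-|\xi|(|x_n|-\e)}$ gives
\[
\|J^\pm\|_{L^2(\Sigma)}\le C|\xi|^{1/2}|u|_0+C\|\Lambda u\|\le C\|\Lambda u\| .
\]
By \eqref{a0}, Green's formula and the definition of $\Lambda$,
\[
a_0(u,\Phi)-(\Lambda u,\Phi)=\sum_\pm\int_\Sigma J^\pm\big(\av\Phi|_{S^\pm}-\Phi^M\big)\,d\x .
\]
The last factor has $L^2$-norm at most
$C\|\nabla_y\Phi\|_{L^2(\Sigma\times Z)}\le Ch|\Phi|_0$. The remaining part $b(u,\Phi)$
of the residual is bounded by \eqref{key} and \eqref{mode}. This proves the second
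estimate.

For $\phi\in\cW$ we have $r(u,\phi)=b(u,\phi)$. In the layer $\nabla_1u=0$, and in the
bulk $(\nabla_0+\nabla_1)u=\nabla u+\sum_jp_j\partial_ju$. Since $\av{p_j}=0$ in
$Q^\pm$, we obtain
\[
b(u,\phi)=\e\sum_\pm\sum_{j,k<n}\int_{Q^\pm}D^\pm p_j\cdot p_k\,
\big(I_{jk}(\e y_n)-I_{jk}(\pm\e)\big)\,dy,
\]
where $I_{jk}(x_n)=\int_\Sigma\partial_ju\,\partial_k\phi\,d\x$. The duality of
$H^{1/2}(\Sigma)$ and $H^{-1/2}(\Sigma)$ and the trace theorem give
\[
|I_{jk}'(x_n)|\le C\|\nabla u(\cdot,x_n)\|_{H^{1/2}}\|\nabla\phi(\cdot,x_n)\|_{H^{1/2}}
\le C\|u\|_{H^2(\Opm)}\|\phi\|_{H^2(\Opm)}.
\]
By \eqref{wbound}, $|b(u,\phi)|\le C\e^2\sum_\pm\|u\|_{H^2(\Opm)}\|\phi\|_{H^2(\Opm)}$.
The third estimate now follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the energy estimate.}
By \eqref{eqV}, the function $e=\Pi(V-v_0)$ satisfies
\[
(\partial_te,\Phi)+\tilde a(e,\Phi)=(F(V)-\bar F(v_0),\Pi\Phi)-r(\Pi v_0,\Phi).
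\]
We have $\|e(0)\|\le\|\cT^{-1}c^0-c^0\|\le C\e$ and $\|V-v_0\|\le\|e\|+C\e$. For
$\Psi=\Pi\Phi$ we write
\[
(F(v_0)-\bar F(v_0),\Psi)=(F(v_0),\Psi-P\Psi)+(PF(v_0)-\bar F(v_0),P\Psi).
\]
The first term is at most $Ch|\Phi|_0$ by \eqref{poinc}. The layer does not contribute
to the second term, which is therefore at most $C\e\|\Phi\|_{a_0}$ by \eqref{av1} and
\eqref{maxreg}. Lemmas \ref{Lmacro} and \ref{Lres} and \eqref{energy} give
\begin{equation}\label{first}
\tn{e}_{a_0}\le Ch .
\end{equation}
Together with Lemmas \ref{Lmacro} and \ref{Lrec}, this proves the first estimate of the
theorem.

\emph{Step 2: duality.}
Put $\delta=\e^s+h^2$ and $\psi=P\Pi(V-v)$. By \eqref{poinc}, \eqref{first},
\eqref{smooth}, \eqref{Pi} and Lemma \ref{Lmacro},
\begin{equation}\label{VPV}
\begin{gathered}
\|V-PV\|_T\le\|e-Pe\|_T+\|V-\Pi V\|_T\le C\delta,\\
\|v-\Pi v\|_T\le C\e^2\|\nabla_{\x}^2v\|_T\le C\e^2\mu^{-1/2}\le C\delta .
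\end{gathered}
\end{equation}
Hence $\|V-v-\psi\|_T\le C\delta$. Fix $\tau\le T$, and let $\phi$ solve
$-\partial_t\phi+\Lambda\phi=\psi$ on $(0,\tau)$ with $\phi(\tau)=0$. Then $\phi$ is
band-limited, and \eqref{maxreg} gives
\[
\sup_t\|\phi\|_{a_0}^2+\int_0^\tau\|\phi\|_\Lambda^2\,dt\le C\|\psi\|_\tau^2 .
\]
With $\varphi=\Pi\phi$, the equations \eqref{eqV} and \eqref{macro} give
\begin{equation}\label{dual}
\|\psi\|_\tau^2=\big(PV(0)-v(0),\varphi(0)\big)-\int_0^\tau r(\phi,\Pi V)\,dt
+\int_0^\tau\mathcal N\,dt,
\end{equation}
where
\[
\mathcal N=(F(V)-\bar F(v),\varphi)-\e\sum_\pm\int_{\partial\Opm}\nu_n\sigma^\pm(v)\varphi .
\]
Since $\Pi V=e+\Pi v_0$, the second term in \eqref{dual} is at most
$Ch^2\|\psi\|_\tau$, by Lemma \ref{Lres} and \eqref{first}.

Let $m=Pw$, so that $m=m^\pm$ in $Q^\pm$ and $m=0$ in $Z$. Let $G=PG$ be bounded in
$\cC^s(\Sigma)$ uniformly in $y$ or, if $s=1$, let $\|\nabla_{\x}G\|\le C$. Since
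$P(w-m)=0$, Taylor's formula gives
\begin{equation}\label{taylor}
\big\|P\big[G(\x\pm\e(w-m),y)\big]-G\big\|\le C\e^s .
\end{equation}
As $V(0,\x,y)=v(0,\x-\e(w-m),y)$, the first term in \eqref{dual} is at most
$C\e^s\|\psi\|_\tau$.

\emph{Step 3: the nonlinear term.} We show that
\begin{equation}\label{nonlin}
\int_0^\tau\mathcal N\,dt\le C\|\psi\|_\tau\Big(\delta+\int_0^\tau\|V-v\|\,dt\Big).
\end{equation}
For $s=1$ this follows from the Lipschitz continuity of $F$, from \eqref{av1} with
$u=v$, and from the trace theorem. For $s>1$ we use the function
\[
u=(PU)(t,\x-\e m,y)=P\big[V(t,\x+\e(w-m),y)\big].
\]
By Proposition \ref{Preg}, $u$ is bounded in $L^\infty$ and in $L^2((0,T),H^2(\Opm))$.
By \eqref{VPV} and \eqref{taylor} with $G=PV$, we have $\|u-V\|_T\le C\delta$. Next we
write
\[
u-v=(u-P\Pi V)+Pe+(\Pi v_0-v_0)+(v_0-v).
\]
The first summand is bounded pointwise by $C\e$. The others are bounded by $Ch$ in
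$L^2((0,T),H^1(\Opm))$. Thus $\e\|u-v\|_{L^2((0,T)\times\partial\Opm)}\le C\delta$.
Consequently, replacing $V$ and $v$ by $u$ in $\mathcal N$ causes an error bounded by
the right side of \eqref{nonlin}. After this replacement the contribution of the layer
vanishes. By \eqref{av2} and Lemma \ref{Lres}, the rest is at most
$C\sum_\pm(1+\|u\|_{H^2(\Opm)})(\e^s+\e h)\|\phi\|_\Lambda$. This proves \eqref{nonlin}.

\emph{Step 4: conclusion.}
Put $E(\tau)=\|V-v\|_\tau$, and $E(\tau)=0$ for $\tau\le0$. For every $\tau_0>0$,
Steps 2 and 3 give
\[
E(\tau)\le C\delta+C\int_0^\tau\|V-v\|\,dt
\le C\delta+C\sqrt T\,E(\tau-\tau_0)+C\sqrt{\tau_0}\,E(\tau).
\]
We choose $\tau_0$ with $C\sqrt{\tau_0}=\frac12$ and obtain $E(T)\le C\delta$ in
finitely many steps. Lemma \ref{Lrec} gives the second estimate of the theorem.
\end{proof}

\subsection{Convergence rates for the homogenized problems}

\begin{proof}[Proof of Corollary \ref{Cor}]
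For band-limited $\Phi$, Lemma \ref{Lrec} and \eqref{wbound} give
\begin{equation}\label{RD}
\|\cR\Phi-\cD\Phi\|=\|\cT\Phi-\Phi\|\le C\e\|\nabla_{\x}\Phi\| .
\end{equation}

\emph{The case $\gamma<1$.}
Theorem \ref{T2}, Lemma \ref{Lmacro} and \eqref{RD} give
$\|\ce-v_0\|_T\le C(\e+\e^{1-\gamma})$. If $\gamma=-1$, then
$|D^*_\e-D^{M,*}|\le C\e$, and \eqref{energy} gives $\|v_0-c_0\|_T\le C\e$. If
$|\gamma|<1$, then $v_0$ solves the equation for $c_0$ up to the term
\[
2\mu\int_\Sigma D_\e^*\nabla_{\x}v_0^M\cdot\nabla_{\x}\phi^M
\le C\mu\|\nabla_{\x}v_0^M\|_{H^{1/2}}\|\phi^M\|_{H^{1/2}}
\le C\mu\|\nabla_{\x}v_0\|_{H^1(\Omega_\e^+)}\|\phi\|_{H^1(\Omega^+_\e)}.
\]
Hence $\|v_0-c_0\|_T\le C\e^{1+\gamma}$ by Lemma \ref{Lmacro} and \eqref{energy}.

\emph{The case $\gamma=1$.}
By \eqref{normal} we may assume $f^\pm=\bar f^\pm$. Let $a_1$ be the form \eqref{a0}
without the integral over $\Sigma$. As $\mu=\e^2$, the norms of $a_0$ and $a_1$ are
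equivalent on $\cB$. By \eqref{key} and Proposition \ref{Preg}, $\Pi V$ satisfies
\eqref{eqV} with $a_1$ in place of $\tilde a$ and with an extra term $\ell(\Phi)$ on the
right, where $|\ell(\Phi)|\le\e\lambda(t)\|\Phi\|_{a_1}$ and
$\|\lambda\|_{L^2(0,T)}\le C$.

The problem for $c_0$ is given by $a_1$ on the subspace $\{\Phi^\bl=0\}$. Let
$\Lambda_1$ be the corresponding operator. As in Lemma \ref{Lmacro},
$\sup_t\|\nabla_{\x}c_0\|+\|\Lambda_1c_0\|_T\le C$. The residual
$r_1(u,\Phi)=a_1(u,\Phi)-(\Lambda_1u,\Phi)$ vanishes if $\Phi^\bl=0$. For general
$\Phi\in\cB$, we extend $\Phi^\bl$ from $Q^\pm$ to a function $\Psi\in\cB$ with
\[
\|\Psi\|_{L^2(\Sigma,H^1(Z))}\le C\sum_\pm\|\nabla_y\Phi^\bl\|_{L^2(\Sigma\times Q^\pm)}
\le C\sqrt\e\,\|\Phi\|_{a_1}.
\]
Then $r_1(u,\Phi)=r_1(u,\Psi)$, and only $Z$ contributes to the latter. Therefore
\[
|r_1(u,\Phi)|\le C\sqrt\e\,\big(\|u\|+\|\Lambda_1u\|\big)\|\Phi\|_{a_1}.
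\]
Let $e=\Pi(V-c_0)$. We have $\|e(0)\|+\|V-c_0-e\|\le C\e$, so \eqref{energy} gives
$\tn{e}_{a_1}\le C\sqrt\e$. By \eqref{poinc}, $\|e^\bl\|_T\le C\e$. Put
$\psi=e-e^\bl$, and solve $-\partial_t\phi+\Lambda_1\phi=\psi$ with $\phi(\tau)=0$.
Since $r_1(\phi,\Pi c_0)=0$, we obtain
\begin{align*}
\|\psi\|_\tau^2&=(e(0),\phi(0))
+\int_0^\tau\big((F(V)-F(c_0),\Pi\phi)+\ell(\phi)-r_1(\phi,e)\big)\,dt\\
&\le C\|\psi\|_\tau\Big(\e+\int_0^\tau\|e\|\,dt\Big).
\end{align*}
As in Step 4 above, $\|e\|_T\le C\e$. Lemma \ref{Lrec} and \eqref{RD} give the claim.

\emph{Sharpness.}
Take $D^\pm=D^M=I$. In each example the data which are not mentioned are zero. We test
\eqref{micro} with $\beta(t)\phi(x)$, where $\beta\in C_0^\infty(0,T)$ and
$\int\beta=1$, and move all derivatives to the test function.
\begin{enumerate}[label=(\alph*)]
\item Let $f^+=\sin2\pi y_n$, so that $c_0=0$. Take $\phi=1-\cos(\pi(x_n-\e)/H)$ in
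$\Omega^+_\e$ and $\phi=0$ elsewhere. Then $|(F,\phi)|=\e|\Sigma|/\pi+O(\e^2)$, and
hence $\e\le C\|\ce\|_T$ for every $\gamma$ and small $\e$.
\item Let $\gamma<1$ and $g^M=\cos\pi y_n$, so that $c_0=0$. Take
$\phi=1+\cos(\pi x_n/\e)$ in the layer and $\phi=0$ elsewhere. Then
$|\Sigma|=(F,\phi)\le C\e^{\gamma-1}\|\ce\|_T$.
\item Let $|\gamma|<1$, $f^\pm=4\pi^2z$ and $c^0=\phi=\cos2\pi x_1$, so that
$c_0=\phi$. Then
$\frac d{dt}(\ce-c_0,\phi)=-4\pi^2\mu\big(|\Sigma|+O(\|\ce-c_0\|)\big)$, and hence
$\e^{1+\gamma}\le C\|\ce-c_0\|_T$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Lower bounds}

We first verify the statement made after Theorem \ref{T3}. For $D^\pm=D^M=I$ we have
$w=0$, and all two-scale forms are invariant under translations in $\y$. By uniqueness,
passing from $F$ to $F'$ only translates $V_\app$ in $\y$. This does not change the
mass $(\cR V_\app,1)=(V_\app,1)$.

\begin{proof}[Proof of Theorem \ref{T3}]
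We use a resonance between the variables $y$ and $z$. The function $u=\sin2\pi x_1$ is a
stationary solution for the kinetics $F_*$ given by $f^\pm=4\pi^2z$ and
$g^M=4\pi^2\mu z$. Fix $0\le\beta\in C_0^\infty(-1,1)$ with $\beta\ne0$. Put $k_\e=0$ in
$Z$ and
\[
k_\e(y,z)=\e^s\beta(z)\cos\big(2\pi y_1-\e^{-1}\arcsin z\big)\qquad\text{in }Q^\pm .
\]
Since $|\partial_z^jk_\e|\le C\e^{s-j}$ for $j\le N$, the functions $k_\e$ are bounded in
$\cC^s$ with respect to $z$. The shift by $\frac12e_1$ turns $k_\e$ into $-k_\e$. For
$y=x/\e$ and $z=u(x)$, the phase of the cosine vanishes if $|x_1|<\frac14$, and equals
$(4\pi x_1-\pi)/\e$ if $\frac14<x_1<\frac34$. Hence $(k_\e(u),1)=\e^s(c_1+o(1))$ with
$c_1>0$.

Let $F$ be Lipschitz kinetics such that $\|\ce-u\|_T+\|\ce'-u\|_T=o(\e)$. For
$0<\alpha\le1$, let $\hat c$ be the solution for $F+\alpha k_\e$. Gronwall's inequality
gives $\|\hat c(t)-\ce(t)\|\le C\alpha\e^st$. Moreover,
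$|k_\e(\ce)-k_\e(u)|\le C\e^{s-1}|\ce-u|$. Testing both equations with $1$, we obtain
\[
(\hat c(t)-\ce(t),1)=\alpha\e^s\big(c_1t+O(t^2)+o(1)\big).
\]
Here $o(1)$ is uniform in $t$, and $O(t^2)$ depends on $F$ only through its Lipschitz
constant. For the shifted problem the same formula holds with $-c_1$ in place of $c_1$.
Restricting to a short time interval, we find for small $\e$
\begin{equation}\label{lower}
d_\e(F+\alpha k_\e)\ge c\,\alpha\e^s-d_\e(F),
\end{equation}
where $c>0$ depends on $F$ only through its Lipschitz constant. The choice $F=F_*$,
$\alpha=1$ proves (i).

For $\gamma=-1$ the kinetics $F_*$ do not depend on $\e$. We put
$F_j=F_*+\sum_{i=1}^j2^{-i}k_{\e_i}$ and choose $\e_j$ inductively. The kinetics
$F_{j-1}$ are smooth. Theorem \ref{T1}(i), with $s+1$ in place of $s$, and the
invariance of the mass give $d_\e(F_{j-1})=O(\e^{s+1})$. For $F_{j-1}$ and for its shift
we have $\bar F=F_*$, $\sigma^\pm=0$ and $D^*_\e=I$, and hence $v=u$. So Theorem
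\ref{T2} with $s=2$ gives $\|\ce-u\|_T+\|\ce'-u\|_T=O(\e^2)$. By \eqref{lower} we can
choose $\e_j$ so small that
\[
d_{\e_j}(F_j)\ge\tfrac c2\,2^{-j}\e_j^s,\qquad \omega(\e_j)\le4^{-j},\qquad
\e_j\le\e_{j-1}^2,
\]
where $\e_0=\frac12$ and $c$ is independent of $j$. The limit $F_\infty$ satisfies (A2)
and $|F_\infty-F_j|\le C2^{-j}\e_j^{2s}$. By \eqref{energy}, we have
$d_{\e_j}(F_\infty)\ge\frac c4\,2^{-j}\e_j^s$ for large $j$. This proves (ii).
\end{proof}

\section{Conclusion and outlook}

For a flat periodic layer, the attainable order of approximation equals the smoothness
of the kinetics, provided the initial values have the same tangential smoothness. This
order depends neither on the regularity of the diffusion coefficient nor on its
scaling. In the case $\gamma=-1$ of \cite{GJN}, kinetics and initial values of class
$C^{1,1}$ already give the order $\e^2$. It is reached in $L^2$ by the macroscopic model
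\eqref{macro}, and in $H^1$ by the two-scale system \eqref{hier}.

Two restrictions remain. For $s>2$ and bulk kinetics which oscillate in the normal
direction, Theorem \ref{T1}(i) holds, but we have not averaged this oscillation out of
\eqref{hier}. Further, our proofs use translation invariance along $\Sigma$. They do not
cover curved layers or non-periodic lateral boundary conditions.

\appendix
\section{Regularity of the two-scale solution}

\begin{proof}[Proof of Proposition \ref{Preg}]
In the variables $x=(\x,\e y_n)$ and $\omega=\y-\x/\e\in Y$, the operator $\nabla^\e$
becomes $\nabla_x$. Thus \eqref{lift} is the family of microscopic problems with
coefficients shifted by $\omega$. In particular, $\mathbf a$ is closed, and its
semigroup $S(t)$ is a contraction on $\cH$ and on $L^\infty$. In the variables $(\x,y)$
the coefficients do not depend on $\x$, so $S(t)$ commutes with translations in $\x$.

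We apply \eqref{energy} to $U$ and to its difference quotients in $\x$. This bounds
$\tn{U}_{\mathbf a}$ and $\tn{\nabla_{\x}U}_{\mathbf a}$. Since
$\|c^0\|_{\mathbf a}\le C$, \eqref{maxreg} gives $\|\partial_tU\|_T\le C$. From
$\nabla\av U=\av{\nabla^\e U}$ we see that $\av U$ and $\nabla_{\x}\av U$ are bounded in
$L^2((0,T),H^1(\Opm))$. Test functions independent of $\y$ give
\[
\partial_t\av U-\nabla\cdot(D^\pm\nabla\av U)=\av{F(U)}\qquad\text{in }(0,T)\times\Opm .
\]
This equation bounds the remaining derivative $\partial_n^2\av U$.

Let $s>1$. For $r\in\{1,\dots,N-1,s\}$, let $|G|_{(r)}$ be the essential supremum over
$y$ of the highest-order seminorm of $G(\cdot,y)$ in $\cC^r(\Sigma)$. Put
$|G|_{(0)}=\|G\|_{L^\infty}$. The properties of $S(t)$ imply
$|S(t)G|_{(r)}\le|G|_{(r)}$. Moreover,
\begin{equation}\label{tame}
|F(G)|_{(r)}\le K|G|_{(r)}+C_r,
\end{equation}
where $C_r$ depends on $G$ only through the $|G|_{(j)}$ with integers $j<r$. For $r=0$
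and $r=1$ this is immediate from (A2). For $r>1$, a derivative $\partial^\beta F(G)$ of
order $\lceil r\rceil-1$ is the sum of $\partial_zF(G)\,\partial^\beta G$ and of products
of $\partial_z^jF(G)$, $j\le|\beta|$, with derivatives of $G$ of order less than
$|\beta|$. The product rule for H\"older seminorms then gives \eqref{tame}.

Consider the Picard iterates $U_0=0$ and
\[
U_{i+1}(t)=S(t)c^0+\int_0^tS(t-\tau)F(U_i)(\tau)\,d\tau .
\]
They converge to $U$ in $C([0,T],\cH)$. By \eqref{tame} and induction on $r$, and for
each $r$ on $i$, they satisfy $|U_i(t)|_{(r)}\le C_r'e^{2Kt}$, with $C_r'$ independent of
$i$, $\e$ and $\gamma$. These bounds pass to the limit $U$, and \eqref{tame} gives the
bound for $F(U)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G.~Allaire and R.~Brizzi. A multiscale finite element method for numerical
homogenization. \emph{Multiscale Model. Simul.} 4 (2005), 790--812.

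\bibitem{CKS} S.~Cooper, I.~V. Kamotski and V.~P. Smyshlyaev. Quantitative multiscale
operator-type approximations for asymptotically degenerating spectral problems.
arXiv:2307.13151.

\bibitem{DSS} B.~Delourme, K.~Schmidt and A.~Semin. When a thin periodic layer meets
corners: asymptotic analysis of a singular Poisson problem. arXiv:1506.06964.

\bibitem{GJN} M.~Gahn, W.~J\"ager and M.~Neuss-Radu. Correctors and error estimates for
reaction--diffusion processes through thin heterogeneous layers in case of homogenized
equations with interface diffusion. \emph{J. Comput. Appl. Math.} 383 (2021), 113126.
arXiv:1904.01998.

\bibitem{GNK} M.~Gahn, M.~Neuss-Radu and P.~Knabner. Derivation of effective
transmission conditions for domains separated by a membrane for different scaling of
membrane diffusivity. \emph{Discrete Contin. Dyn. Syst. Ser. S} 10 (2017), 773--797.

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia. \emph{An Introduction to Variational
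Inequalities and Their Applications}. Academic Press, 1980.

\bibitem{MS} A.-M. Matache and C.~Schwab. Two-scale FEM for homogenization problems.
\emph{M2AN Math. Model. Numer. Anal.} 36 (2002), 537--572.

\bibitem{MPR} T.~Mel'nyk, S.~Pop and C.~Rohde. Multiscale hyperbolic-parabolic models
for nonlinear reactive transport in heterogeneously fractured porous media.
arXiv:2602.16439.

\bibitem{MR} T.~Mel'nyk and C.~Rohde. Dimension reduction and asymptotic approximation
of reactive transport in a bulk domain with a branched thin fracture. arXiv:2607.29605.

\bibitem{NJ} M.~Neuss-Radu and W.~J\"ager. Effective transmission conditions for
reaction-diffusion processes in domains separated by an interface.
\emph{SIAM J. Math. Anal.} 39 (2007), 687--720.

\bibitem{Pan} G.~P. Panasenko. Higher order asymptotics of solutions of problems on the
contact of periodic structures. \emph{Math. USSR-Sb.} 38 (1981), 465--494.

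\bibitem{ZP} V.~V. Zhikov and S.~E. Pastukhova. Operator estimates in homogenization
theory. \emph{Russian Math. Surveys} 71 (2016), 417--511.

\end{thebibliography}

\end{document}
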